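\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\CI{\mathcal{C}^\infty}
\newcommand\pa{\partial}
\newcommand\Vb{\mathcal{V}_{\mathrm b}}
\newcommand\Tsc{{}^{\mathrm{sc}}T}
\newcommand\Op{\operatorname{Op}}
\newcommand\re{\operatorname{Re}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Id{\mathrm{Id}}
\renewcommand\Box{{\square}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Essential self-adjointness via phase space cutoffs]
{Essential self-adjointness of the wave operator on Lorentzian
scattering spaces via phase space cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Vasy's theorem that the wave operator of a
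non-trapping sc-metric is essentially self-adjoint. We commute the
operator with one sequence of compactly supported phase space cutoffs
and apply the sharp G{\aa}rding inequality once. No regularity of
solutions beyond $L^2$ is proved or used.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to prove the main theorem of Vasy's paper
\cite{Vasy:ESA} without propagation of singularities, radial point
estimates or Fredholm theory. The theorem concerns sc-metrics on a
compact manifold with boundary $M$, the model being Minkowski space
compactified to a ball. Such a metric is non-trapping if its null
bicharacteristics run from a source at infinity to a sink at infinity;
the definitions are in Section~\ref{sec:background}. The wave operator
is symmetric on $\CI_c(M^\circ)$ in the space $L^2$ defined by the
metric density. What has to be shown is that, for some $\sigma>0$, the
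equations $\Box_g u=\pm i\sigma u$ have no non-zero solutions in $L^2$
\cite[Corollary to Theorem~VIII.3]{Reed-Simon}.

\begin{thm}[Vasy]\label{thm:ess-sa}
If $g$ is a non-trapping sc-metric on $M$, of Lorentzian or any other
signature, then $\Box_g$ with domain $\CI_c(M^\circ)$ is essentially
self-adjoint.
\end{thm}

Static spacetimes had been treated by Derezi\'nski and Siemssen
\cite{Derezinski-Siemssen}. Vasy's proof inverts $\Box_g-\lambda$ on
Sobolev spaces of variable order and adds a borderline estimate at the
sink. Nakamura and Taira \cite{NT:Principal} obtained the corresponding
result for long range perturbations of constant coefficient operators on
$\RR^n$. Their later version \cite{NT:Remark}, for second order
operators, is the simplest earlier argument that we know. It consists of
an iterated semiclassical estimate in the incoming region, H\"ormander's
propagation theorem, and a second iteration in the outgoing region.
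Taira \cite{Taira}, Jia, Molodyk and Sussman \cite{JMS}, and Dang, Vasy
and Wrochna \cite{DVW} prove that the resolvent even preserves Schwartz
functions, the last two papers by means of refined pseudodifferential
calculi. All of these approaches pass through a regularity theorem for
$\Box_g-\lambda$, which then justifies an integration by parts. (The
papers \cite{NT:Principal,NT:Remark,Taira,JMS} allow asymptotically flat
metrics that are not smooth up to $\pa M$. We keep to the setting of
\cite{Vasy:ESA}.)

The regularity theorem can be skipped if one cuts off in frequency as
well as in position. Let $G$ be the dual metric function, $H_G$ its
Hamilton vector field, and $a_j\to1$ a sequence in
$\CI_c(T^*M^\circ)$ that is bounded in symbols of order $0$. The
commutators of $\Box_g$ with the quantizations of $a_j$ have order $1$.
Thus the sharp G{\aa}rding inequality turns a \emph{one-sided} bound
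$H_Ga_j\geq-C$ into a one-sided bound on $L^2$, and this is enough. We
take $a_j=\chi(f/j)$, with $\chi$ a cutoff on $\RR$ and
\begin{equation}\label{eq:f}
f=\log(1+x/\rho)+r\,(\kappa-\log x).
\end{equation}
Here $1/x$ and $1/\rho$ measure the sizes of position and frequency,
$\kappa$ is a large constant, and $r$ is a positive function that
decreases from the source to the sink. Derivatives falling on $r$ cost a
factor of $\log x$. The division by $j$ pays for it, so that only
ordinary symbols occur.

Several ingredients have a history. Exhaustion by cutoffs is Gaffney's
method for complete Riemannian manifolds \cite{Gaffney}. Beating a
commutator bound with a large imaginary part is the mechanism of the
commutator theorem of Nelson \cite{Nelson} and Faris and Lavine
\cite{Faris-Lavine}. Doi \cite{Doi} combined escape functions with the
sharp G{\aa}rding inequality for Schr\"odinger equations. The function
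$r$ plays the part of the monotone decay order of \cite{Vasy:ESA}, and
we construct it by a variant of the averaging argument of Faure and
Sj\"ostrand \cite{Faure-Sjostrand}. The ratio $x/\rho$ is the projective
variable of the blow-up used in \cite{DVW}. What appears to be new is
the criterion of Proposition~\ref{prop:criterion}, together with the
observation that \eqref{eq:f} satisfies it.

Electromagnetic potentials can be added at no cost, see
Remark~\ref{rem:lower-order}. Moreover, of the structure of the source
and the sink only two inequalities are used. Section~\ref{sec:example},
which is not needed for the proof, shows that the one at the sink cannot
be omitted.

\section{Background}\label{sec:background}
Our references for the scattering structure and its calculus are
\cite{Melrose,Vasy:Minicourse}. Let $x\leq1$ be a boundary defining
function of $M$, and write $\Vb$ for the smooth vector fields tangent to
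all boundary faces. The elements of $x\Vb(M)$ are the sections of a
bundle $\Tsc M$, and a \emph{sc-metric} is a smooth non-degenerate
symmetric bilinear form on this bundle. We put $P=\Box_g$, with the sign
for which the principal symbol is $G(\zeta)=g^{-1}(\zeta,\zeta)$. Norms
and inner products are those of $L^2$, the latter linear in the first
slot.

Let $X$ be the fiberwise radial compactification of $\Tsc^*M$. It is a
compact manifold with corners, with interior $X^\circ=T^*M^\circ$. Its
boundary consists of \emph{base infinity} $\{x=0\}$ and \emph{fiber
infinity} $\{\rho=0\}$, where $\rho=(1+|\zeta|^2)^{-1/2}$ for some
positive definite sc-metric. Finitely many charts, modeled on open
subsets of the radial compactification $\overline{\RR^n}$, cover $M$. In
these $X$ becomes $\overline{\RR^n_z}\times\overline{\RR^n_\zeta}$, and
$\Vb(X)$ is spanned by the $\langle z\rangle\pa_{z_k}$ and
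$\langle\zeta\rangle\pa_{\zeta_k}$. For $W\in\Vb(X)$, the functions
$W\log x$ and $W\log\rho$ are smooth on $X$.

Let $S^m$ consist of those $a\in\CI(X^\circ)$ for which
$\rho^mW_1\cdots W_ka$ is bounded for all $k\geq0$ and
$W_1,\dots,W_k\in\Vb(X)$. Let $\Psi^m$ be the corresponding space of
scattering pseudodifferential operators, acting on tempered
distributions. (Their order is $(m,0)$ in the notation of
\cite{Vasy:ESA}.) Choose non-negative $\theta_k,\tilde\theta_k\in\CI(M)$
supported in the $k$th chart, with $\sum\theta_k^2=1$ and
$\tilde\theta_k=1$ on $\supp\theta_k$, and quantize by
$$
\Op(a)=\sum_k\theta_k\,(\tilde\theta_ka)(z,D_z)\,\theta_k,
$$
so that $\Op(1)=\Id$. We use the following standard facts. The first two
hold uniformly on bounded sets of symbols.
\begin{enumerate}
\item\label{it:calculus}
Orders add under composition and are preserved by adjoints, and elements
of $\Psi^0$ are bounded on $L^2$. Moreover $P\in\Psi^2$, and for
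$a\in S^m$,
$$
\Op(a)P-\Op(aG)\in\Psi^{m+1},\qquad i[P,\Op(a)]-\Op(H_Ga)\in\Psi^m.
$$
\item\label{it:Garding}
If $0\leq a\in S^1$, then $\re\langle\Op(a)u,u\rangle\geq-C\|u\|^2$ for
$u\in\CI_c(M^\circ)$.
\item\label{it:cutoffs}
If $a_j\in\CI_c(X^\circ)$, then $\Op(a_j)$ maps $L^2$ into
$\CI_c(M^\circ)$. If also $a_j$ is bounded in $S^0$ and tends to $1$
pointwise, then $\Op(a_j)\to\Id$ weakly on $L^2$.
\end{enumerate}
Here \eqref{it:Garding} is the sharp G{\aa}rding inequality on $\RR^n$
\cite[Theorem~18.1.14]{Hormander}, applied in each chart to the symbol
$|\det g|^{1/2}\tilde\theta_ka$ and the function $\theta_ku$. The
convergence in \eqref{it:cutoffs} holds between test functions by
dominated convergence, and extends to $L^2$ by \eqref{it:calculus}.

We turn to the dynamics. The formula
$H_G=\pa_\zeta G\cdot\pa_z-\pa_zG\cdot\pa_\zeta$ shows that
$$
H_G=qV,\qquad\text{where } q=x/\rho\in S^1,\quad V\in\Vb(X).
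$$
Put $p=\rho^2G\in\CI(X)$ and $\Sigma=\{\rho=0,\ p=0\}$. As $g$ is
non-degenerate, $0$ is a regular value of $p$ on each fiber of
$\{\rho=0\}\to M$. Hence $\Sigma$ is a compact manifold with boundary.
Since $Vp=2(V\log\rho)p$, the vector field $V$ generates a flow $\Phi_t$
on $\Sigma$. The zeros of $V$ in $\pa X$ are called \emph{radial
points}.

The hypothesis of \cite{Vasy:ESA} involves two radial sets $L_\pm$.
These are submanifolds of base infinity, made up of radial points,
closed near fiber infinity and transversal to it. In the normal
directions $L_+$ is a sink and $L_-$ is a source for $V$. The metric is
\emph{non-trapping} if every orbit in $\Sigma$ outside $L_+\cup L_-$
tends to $L_\pm$ as $t\to\pm\infty$. With $K_\pm=L_\pm\cap\Sigma$, we
need only two consequences of this:
\begin{itemize}
\item[(N1)] $K_\pm$ are disjoint compact invariant subsets of $\Sigma$,
and every orbit in $\Sigma\setminus(K_+\cup K_-)$ tends to $K_\pm$ as
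$t\to\pm\infty$.
\item[(N2)] $V\log q<0$ on $K_+$, and $V\log x>0$ on $K_-$.
\end{itemize}
Indeed, on $L_\pm$ the function $V\log x$ is the eigenvalue of the
linearization of $V$ belonging to the conormal $dx$. So it is negative
on $L_+$ and positive on $L_-$, and in particular these sets are
disjoint. Further, $V\log\rho=\rho^{-1}V\rho$ vanishes on
$L_\pm\cap\{\rho>0\}$, and therefore on $K_\pm$ by transversality and
continuity. Thus $V\log q=V\log x$ on $K_\pm$. (In \cite{Vasy:ESA} this
vanishing of $V\log\rho$ is what makes the threshold $-1/2$ of the
radial point estimates independent of the differential order.)

\section{Phase space cutoffs and essential self-adjointness}
All of the analysis is in the following criterion, in which $g$ is an
arbitrary sc-metric.

\begin{prop}\label{prop:criterion}
Suppose that there is a smooth proper function
$f:X^\circ\to[1,\infty)$ such that
\begin{gather}
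W_1\cdots W_kf=O(f)\quad\text{for all }k\geq1
\text{ and }W_1,\dots,W_k\in\Vb(X),\label{eq:symbolic}\\
H_Gf\leq Cf\quad\text{on the null cone }\{G=0\}.\label{eq:growth}
\end{gather}
Then $P$ is essentially self-adjoint on $\CI_c(M^\circ)$.
\end{prop}

\begin{proof}
By \eqref{eq:symbolic}, $b=f^{-1}H_Gf$ belongs to $S^1$. We first note
that there is a real $e\in S^{-1}$ with
\begin{equation}\label{eq:division}
b-eG\leq C\quad\text{on all of }X^\circ.
\end{equation}
By a finite partition of unity it suffices to find $e$ near each point
of $X$. Near a point with $\rho>0$ take $e=0$. Near a point with $\rho=0$
and $p\neq0$ take $e=\rho^2b/p$. Near a point of $\Sigma$, use $p$ as one
of the coordinates and take $e=\rho^2(b-b|_{p=0})/p$. This is in
$S^{-1}$ by Taylor's formula, and $b-eG=b|_{p=0}\leq C$ by
\eqref{eq:growth}.

Let $\chi\in\CI(\RR)$ be non-increasing, equal to $1$ on $(-\infty,1]$
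and to $0$ on $[2,\infty)$. For $j\geq1$ put
$$
a_j=\chi(f/j),\qquad c_j=(f/j)\,\chi'(f/j)\leq0,
$$
so that $H_Ga_j=c_jb$. Both functions are supported in the compact set
$\{f\leq2j\}$. On this set \eqref{eq:symbolic} bounds each
$W_1\cdots W_k(f/j)$ independently of $j$, so $a_j$ and $c_j$ are
bounded in $S^0$. With $A_j=\Op(a_j)$, fact \eqref{it:calculus} gives
\begin{equation}\label{eq:commutator}
i[P,A_j]=B_j+E_jP+R_j,\qquad
B_j=\Op\big(c_j(b-eG)\big),\quad E_j=\Op(c_je),
\end{equation}
where $R_j$ is bounded in $\Psi^0$. The family $E_j^*E_jP$ is bounded in
$\Psi^0$ as well.

Now let $u\in L^2$ satisfy $Pu=-i\sigma u$ in the sense of
distributions, with $\sigma>0$. The constants below do not depend on
$j$, $\sigma$ or $u$. The symbols of the $B_j$ are bounded in $S^1$, and
uniformly bounded below by \eqref{eq:division}. Hence
\eqref{it:Garding}, which extends to $L^2$ because each $B_j$ is a
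bounded operator, gives
$$
\re\langle B_ju,u\rangle\geq-C\|u\|^2.
$$
Also $\|R_ju\|\leq C\|u\|$, and
$$
\|E_jPu\|^2=\langle E_j^*E_jPu,Pu\rangle\leq C\|u\|\,\|Pu\|
=C\sigma\|u\|^2.
$$
Since $A_ju\in\CI_c(M^\circ)$, we have
$\langle PA_ju,u\rangle=\langle A_ju,Pu\rangle$. Therefore
\eqref{eq:commutator} yields
$$
2\sigma\re\langle A_ju,u\rangle=-\re\langle i[P,A_j]u,u\rangle
\leq C(1+\sqrt\sigma)\|u\|^2.
$$
By \eqref{it:cutoffs} the left side tends to $2\sigma\|u\|^2$ as
$j\to\infty$, so $u=0$ if $\sigma$ is large. Thus
$\Ker(P^*+i\sigma)=\{0\}$. As $P$ has real coefficients, complex
conjugation gives $\Ker(P^*-i\sigma)=\{0\}$.
\end{proof}

To construct $f$ we need a smooth Lyapunov function for the pair
$K_\pm$. Such functions are classical, cf.\ \cite{Conley}; we include a
proof, adapted from \cite{Faure-Sjostrand}.

\begin{lemma}\label{lemma:Lyapunov}
If \textup{(N1)} holds, there is a smooth $\phi:\Sigma\to[0,1]$ with
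$\phi=0$ on $K_+$, $\phi=1$ on $K_-$, and $V\phi\leq0$, the inequality
being strict outside $K_+\cup K_-$.
\end{lemma}

\begin{proof}
Take a smooth $\phi_0:\Sigma\to[0,1]$ which is $0$ on an open set
$U_+\supset K_+$ and $1$ on an open set $U_-\supset K_-$.

Some open $U\supset K_+$ has its forward orbit in $U_+$. Otherwise there
would be orbit segments in $\overline{U_+}$ starting ever closer to
$K_+$ and ending in $\overline{U_+}\setminus U_+$. Their durations would
tend to infinity, as $K_+$ is invariant. A limit point of their
endpoints would then lie outside $K_+\cup K_-$ and have its backward
orbit in $\overline{U_+}$, contrary to (N1). The open sets
$\Phi_{-t}(U)$, $t\geq0$, cover the compact set $\Sigma\setminus U_-$,
so there is $T>0$ with
\begin{equation}\label{eq:transit}
\Phi_t(\Sigma\setminus U_-)\subset U_+\quad\text{for all }t\geq T.
\end{equation}

Let $w$ be the multiple of $\exp(-\max(t^2,T^2))$ with integral $1$, and
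set
$$
\phi=\int_\RR w(t)\,\phi_0\circ\Phi_t\,dt.
$$
This is smooth, since each derivative of $\Phi_t$ grows at most
exponentially in $|t|$, and it has the required values on $K_\pm$.
Integration by parts gives
$$
V\phi=\int_T^\infty2t\,w(t)\,
(\phi_0\circ\Phi_t-\phi_0\circ\Phi_{-t})\,dt.
$$
For $\alpha\in\Sigma$ and $t\geq T$, \eqref{eq:transit} shows that
$\Phi_{-t}(\alpha)\in U_-$ or $\Phi_t(\alpha)\in U_+$. In either case
the difference in parentheses is $\leq0$ at $\alpha$. If
$\alpha\notin K_+\cup K_-$, it equals $-1$ for all large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ess-sa}]
By (N2), if $r_+>0$ is small and $r_->r_+$ is large, then
$$
V\log q-r_\pm V\log x<0\quad\text{on }K_\pm.
$$
Extend $r_++(r_--r_+)\phi$ from $\Sigma$ to a positive function
$r\in\CI(X)$. Then $Vr\leq0$ on $\Sigma$. The subset of $\Sigma$ where
$V\log q-rV\log x\geq0$ is compact and disjoint from $K_\pm$, so $Vr$
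has a negative upper bound on it. We can therefore fix
$\kappa\geq1/\min r$ so large that
$$
h=V\log q-rV\log x+\kappa Vr\in\CI(X)
$$
is $\leq0$ on $\Sigma$. We check that
$f=\log(1+q)+r(\kappa-\log x)\geq1$ satisfies the hypotheses of
Proposition~\ref{prop:criterion}.

On a sublevel set of $f$, both $1/x$ and $q$ are bounded, hence so is
$1/\rho=q/x$. Thus $f$ is proper. For $W\in\Vb(X)$ we have
$W\log(1+q)=\frac{q}{1+q}W\log q\in S^0$, so $Wf$ lies in
$S^0+\CI(X)\log x$. This space is preserved by $\Vb(X)$ and its elements
are $O(f)$, which proves \eqref{eq:symbolic}. Finally,
$$
H_Gf=qVf=q\,\big(h+(Vr)\,|\log x|\big)-\frac{q}{1+q}\,V\log q.
$$
The last term is bounded. The functions $h$ and $Vr$ are smooth on $X$
and $\leq0$ on $\Sigma$, where every ray of the null cone ends, so both
are $\leq C\rho$ on the null cone. As $q\rho=x$, we obtain there
$$
H_Gf\leq Cx(1+|\log x|)+C\leq C',
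$$
which implies \eqref{eq:growth}.
\end{proof}

\begin{rem}\label{rem:lower-order}
The theorem remains true for $P=\Box_g+Q$, where $Q\in\Psi^1$ is a
symmetric differential operator. This includes real electric and
magnetic potentials that are symbols of order $0$. Indeed,
\eqref{it:calculus} still holds, so only the use of complex conjugation
has to be replaced. For the second deficiency space, apply the same
argument to $-P$ and $\check f(z,\zeta)=f(z,-\zeta)$, noting that
$(H_{-G}\check f)(z,\zeta)=(H_Gf)(z,-\zeta)$.
\end{rem}

\section{The condition at the sink}\label{sec:example}
Along a null geodesic, $\int q^{-1}\,dt$ is an affine parameter. Given
(N1), the inequality $V\log q<0$ on $K_+$ is thus a quantitative form of
null completeness. We derived it from the fact that $L_+$ is a radial
set. The following example shows that it cannot be omitted, and that
Theorem~\ref{thm:ess-sa} would be false if $V$ were only required to be
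tangent to $L_\pm$.

Compactify $\RR_s\times\mathbb{S}^1_y$ by taking $x=e^{-|s|}$ for
$|s|\geq1$, and consider the Lorentzian sc-metric
$$
g=x^{-2}\,\gamma(y)\,(dy+ds)\,(dy+\beta(y)\,ds).
$$
Here $\gamma>0$ and $\beta<1$ are smooth, with $\gamma=e^{-y}$ and
$\beta=3y$ near $y=0$. The null directions are $\pa_s-\pa_y$ and
$\pa_s-\beta\pa_y$, so the smooth function $Vs$ vanishes nowhere on
$\Sigma$. Hence (N1) holds with
$K_\pm=\Sigma\cap\{x=0,\ \mp V\log x>0\}$. Let $L_\pm$ be small open
neighborhoods of $K_\pm$ in base infinity. They are transversal to fiber
infinity, $V$ is tangent to them, and in their one normal direction they
are a sink and a source, respectively.

For $s>1$ and $|y|$ small, $z_1=-e^{-s-y}$ and $z_2=ye^{3s}$ are
coordinates, in which $g=dz_1\,dz_2$. Since $|z_1|^3z_2=ye^{-3y}$, their
range contains $D\cap\{z_1<0\}$ for a small disc $D$ about the origin of
$\RR^2$. Any $v\in\CI_c(D)$, restricted to $z_1<0$ and extended by zero,
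is smooth on $M^\circ$ with $v,Pv\in L^2$. By Green's formula,
$\langle Pv,v\rangle-\langle v,Pv\rangle$ is a non-zero constant times
$\int_{z_1=0}\bar v\,\pa_{z_2}v\,dz_2$. This integral does not vanish if
$v=e^{iz_2}v_0$ with $v_0$ real and $v_0(0)\neq0$. So $P^*$ is not
symmetric, and $P$ is not essentially self-adjoint.

\end{document}
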